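\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EH}{\mathcal{E}_{H}}
\newcommand{\Es}{\mathcal{E}_{\mathrm{s}}}
\newcommand{\Ps}{\mathcal{P}_{\mathrm{s}}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\OO}{\mathcal{O}}
\allowdisplaybreaks

\title[A spectral form of the Hawking energy]{A spectral form of the Hawking energy: positivity, rigidity and small sphere limit}
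\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hawking energy can be negative, it can be positive in Minkowski spacetime, and Friedrich and Pe\~nuela Diaz found that its small sphere limit depends on how the point is approached. We remove these three defects by replacing the integral of the squared mean curvature with the squares of two eigenvalues of an operator built from the Dirac operator and the null expansions. The resulting energy and momentum are defined on every untrapped sphere, with no reference embedding. Under the dominant energy condition the energy dominates the momentum, and it vanishes exactly for regions of Minkowski spacetime. It gives the Misner--Sharp mass on spheres of symmetry, the irreducible mass on marginally trapped spheres, and the ADM and Bondi values at infinity. Along every family of asymptotically round spheres shrinking to a point it has the limits of Horowitz and Schmidt, including the Bel--Robinson term in vacuum. On time flat spheres it bounds the Hawking energy from above. We deduce the spacetime positive mass theorem for initial data bounded by a time flat sphere of nonnegative Hawking energy and, in weak fields, an asymptotically sharp bound of that energy by the total mass.
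\end{abstract}
\maketitle

\section{Introduction and Results}

How much energy a closed surface encloses is an old question of general relativity, and no answer is generally accepted (see \cite{Sz} for a survey). The simplest proposal is due to Hawking \cite{Ha}. Let $\Sigma$ be a closed spacelike surface in a $4$-dimensional spacetime, with induced metric $\gamma$. Let $(e_0,\nu)$ be an orthonormal normal frame, with $e_0$ future directed and $\nu$ pointing outward, and put
\[
H=\diver_\Sigma\nu,\qquad P=\diver_\Sigma e_0,\qquad \theta_\pm=H\pm P,\qquad \alpha=\langle\nabla^4 e_0,\nu\rangle|_{T\Sigma}.
\]
If $\Sigma$ lies in an initial data set $(M,g,k)$ with normal $e_0$, then $H$ is its mean curvature, $P=\tr_\Sigma k$ and $\alpha=k(\cdot,\nu)$. The Hawking energy is
\begin{equation}\label{hawking}
\EH(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma\theta_+\theta_-\,d\mu\Big).
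\end{equation}
It has the expected values on spheres of symmetry, on horizons and at infinity, but it has three defects. It is negative on every non-round sphere in Euclidean space. It is positive on many surfaces in Minkowski spacetime. Finally, its small sphere limit is ambiguous. Along the cuts of a light cone, Horowitz and Schmidt \cite{HS} found the leading term $\frac16\mu r^3$, where $2\mu=\mathrm{Sc}+(\tr k)^2-|k|^2$. Along geodesic spheres of a hypersurface, and along area constrained critical spheres of $\EH$, the expansions of Friedrich \cite{Fr} and Pe\~nuela Diaz \cite{P1} give instead
\begin{equation}\label{excess}
\EH=\Big(\frac{\mu}{6}+\frac{|\mathring k|^2}{10}\Big)r^3+o(r^3),
\end{equation}
where $\mathring k$ is the trace free part of $k$. The second term is present even in flat spacetime.

The usual response is to restrict the surfaces. Nonnegativity of $\EH$ is known on stable constant mean curvature spheres \cite{CY}, on area constrained Willmore spheres \cite{LMS}, and, under further sign conditions, on critical surfaces in data with $k\neq0$ \cite{P2,P3}. These results do not address the excess in \eqref{excess}. Here we keep all untrapped spheres and change the integral in \eqref{hawking}. We first prove positivity and rigidity for the new energy, then compute its limits, and finally use it to obtain results on $\EH$ itself.

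\subsection{Positivity and rigidity}
We call a sphere $\Sigma$ \emph{untrapped} if $\theta_+\geq0$ and $\theta_-\geq0$. A normal frame is \emph{balanced} if $\diver_\Sigma\alpha=0$. Such a frame always exists, and it is unique up to a constant boost. Let $D$ be the Dirac operator of $(\Sigma,\gamma)$, and let $\Theta$ be multiplication by $\frac12\theta_+$ and $\frac12\theta_-$ on the two bundles of half spinors.

\begin{definition*}
Let $\Sigma$ be an untrapped sphere with a balanced frame, and let $s_1\geq s_2\geq0$ be the two largest eigenvalues, counted with multiplicity, of the compact self-adjoint operator $\Theta^{1/2}D^{-1}\Theta^{1/2}$. We set
\[
m_j(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\,\big(1-s_j^2\big),\qquad \Es=\frac{m_1+m_2}{2},\qquad \Ps=\frac{m_2-m_1}{2},
\]
and call $\Es$ the \emph{spectral energy} and $\Ps\geq0$ the \emph{spectral momentum} of $\Sigma$.
\end{definition*}

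These numbers depend only on the metric, the mean curvature vector and the normal connection of $\Sigma$. The associated mass is $\sqrt{m_1m_2}$.

\begin{theorem*}
Let $\Sigma$ be an untrapped sphere.

$(i)$ If $\Sigma$ bounds a compact initial data set $(\Omega,g,k)$ satisfying the dominant energy condition, then $\Es(\Sigma)\geq\Ps(\Sigma)$. Moreover, $\Es(\Sigma)=0$ if and only if $(\Omega,g,k)$ is induced by a spacelike immersion into Minkowski spacetime.

$(ii)$ If $\Sigma$ is a sphere of symmetry, then $\Es(\Sigma)$ is the Misner--Sharp mass. If $\Sigma$ is marginally trapped, then $\Es(\Sigma)=\sqrt{|\Sigma|/16\pi}$. In both cases $\Ps(\Sigma)=0$.
\end{theorem*}

The proof rests on Witten's identity \cite{Wi}. For $k=0$ the bound $s_1\leq1$ is due to Hijazi and Montiel \cite{HM}, and we adapt their argument. Related eigenvalue estimates in spacetime are in \cite{Ra,HMR}. Replacing the integral in \eqref{hawking} by the inverse square of a threshold is an idea of Jauregui \cite{Ja}, whose threshold is defined through Riemannian fill-ins. Spinorial quasi-local energies appear in \cite{DM,Lo,MY,QS}, and McSharry, Reall and Santos \cite{MRS} define one through lowest eigenvalues in $2+1$ dimensions.

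\subsection{Small and large sphere limits}
We say that spheres $\Sigma_r$ \emph{shrink to $p$ with observer $e_0$} if, in normal coordinates at $p$ rescaled by $r^{-1}$, they converge in $C^2$ to a unit sphere in a hyperplane orthogonal to $e_0$. This covers light cuts, geodesic spheres of any spacelike hypersurface with normal $e_0$, and the leaves of the foliations in \cite{P1}.

\begin{theorem*}
$(i)$ If $\Sigma_r$ shrinks to $p$ with observer $e_0$, then
\[
\Es(\Sigma_r)=\frac{r^3}{6}\mu+o(r^3),\qquad \Ps(\Sigma_r)=\frac{r^3}{6}|J|+o(r^3),
\]
where $\mu$ and $J$ are the energy and momentum densities measured by $e_0$ at $p$. If the spacetime is vacuum near $p$, then
\[
\Es(\Sigma_r)=\frac{r^5}{90}\mu_{BR}+o(r^5),\qquad \Ps(\Sigma_r)=\frac{r^5}{90}|J_{BR}|+o(r^5),
\]
where $\mu_{BR}$ and $J_{BR}$ are the corresponding components of the Bel--Robinson tensor.

$(ii)$ On large coordinate spheres, $\Es$ and $\Ps$ converge to the energy and the length of the momentum, in the sense of ADM at spatial infinity and of Bondi at null infinity.
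\end{theorem*}

The coefficients $\frac16$ and $\frac1{90}$ are those of \cite{HS}, but now they hold for all these families. So the discrepancy of \cite{Fr,P1} disappears.

Apart from monotonicity, the two theorems give the properties usually required of a quasi-local energy \cite{CY,Sz}. We know of no earlier construction for which all of them have been proved. The closest is that of Dougan and Mason \cite{DM}. It comes in two inequivalent versions, is undefined on certain exceptional surfaces, and in general differs from the irreducible mass on a horizon \cite{Be,Sz}. The Wang--Yau mass \cite{WY} requires an admissible isometric embedding, and it differs from the Schwarzschild mass on spheres of symmetry.

\subsection{The Hawking energy and the total mass}
A sphere with $\theta_\pm>0$ is \emph{time flat} if the frame with $P=0$ is balanced. Bray and Jauregui \cite{BJ} showed that $\EH$ is monotone along uniformly expanding spacelike flows of such surfaces, with the aim of bounding the total mass from below. We compare $\EH$ with the ADM energy $E$ and momentum $\mathbf P$ without using a flow.

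\begin{theorem*}
Let $\Sigma$ be a time flat sphere. Then $\EH(\Sigma)\leq\Es(\Sigma)$ and $\Ps(\Sigma)=0$.

Suppose further that $\EH(\Sigma)\geq0$ and that $\Sigma$ is the inner boundary of an asymptotically flat initial data set satisfying the dominant energy condition. Then $E\geq|\mathbf P|$, with strict inequality if $\EH(\Sigma)>0$. If the data are $\epsilon$-close to the exterior of a Euclidean ball in the sense of \eqref{weak}, with $\epsilon$ small, then
\[
E-|\mathbf P|\geq(1-C\epsilon)\,\EH(\Sigma)
\]
for a universal constant $C$.
\end{theorem*}

Nothing is assumed about a region inside $\Sigma$. For $k=0$, statements of this kind go back to Herzlich \cite{He} and Huisken and Ilmanen \cite{HI}; see also \cite{Mi}. For general $k$, trapped boundaries were treated in \cite{GHHP}, and untrapped ones in \cite{BC,EKM} under pointwise conditions on the boundary data. The condition of Ellithy, Kakkat and McCormick \cite{EKM} becomes positivity of $\EH$ when $\gamma$ is round, $H$ and $P$ are constant and $\alpha=0$. Our theorem covers all time flat spheres.

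We do not prove that $\Es$ is monotone, or that it is bounded by the total mass in strong fields. We show that the inequality $\Es\geq\Ps$ always propagates outward (Theorem \ref{positivity}), and that $\Es-\Ps$ is monotone up to a factor $1-C\epsilon$ in weak fields (Theorem \ref{monotone}).

\section{Positivity and rigidity}
\subsection{Preliminaries and setting}
Initial data sets $(M,g,k)$ are smooth, connected, oriented and $3$-dimensional. In a spacetime we use the sign $k(X,Y)=\langle\nabla^4_Xe_0,Y\rangle$. With $\mu$ as above and $J=\diver(k-(\tr k)g)$, the dominant energy condition is $\mu\geq|J|$. We identify vectors with $1$-forms and sum over repeated indices. The index $a$ refers to an orthonormal frame tangent to a surface.

Fix a spin structure and let $\mathcal S$ be the spinor bundle, of complex rank two. We take Clifford multiplication $c(X)$ to be Hermitian, with $c(X)^2=|X|^2$ and $c(e_1)c(e_2)c(e_3)=\ii$ for positive frames. In Euclidean space $c(e_j)$ is the Pauli matrix $\sigma_j$. There is a parallel antilinear map $\mathfrak j$ of $\mathcal S$ with $\mathfrak j^2=-1$ that anticommutes with every $c(X)$. Define
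\[
\hn_X=\nabla_X+\tfrac12c(kX),\qquad \hD=c(e_i)\hn_{e_i}=c(e_i)\nabla_{e_i}+\tfrac12\tr k .
\]
If $M$ lies in a spacetime, $\hn$ is the restriction of the connection on one of the two Weyl spinor bundles. A spinor field is called \emph{parallel} if $\hn\psi=0$. On a connected manifold, a parallel spinor with a zero vanishes identically.

Let $\Sigma\subset M$ be a closed surface with unit normal $\nu$. Then $\mathcal S|_\Sigma=\mathcal S_+\oplus\mathcal S_-$, where $c(\nu)=\pm1$ on $\mathcal S_\pm$, and we write $\psi=\psi_++\psi_-$. These are the half spinor bundles of $\Sigma$. On a sphere they are nontrivial line bundles, so
\begin{equation}\label{zero}
\text{a parallel spinor with $\psi_+\equiv0$ or $\psi_-\equiv0$ on a sphere is zero.}
\end{equation}
With the intrinsic spin connection $\nabla^\Sigma$, put
\[
D=c(e_a)c(\nu)\nabla^\Sigma_{e_a},\qquad D_\alpha=D+\tfrac12c(\alpha),\qquad \Theta=\tfrac12\big(H+Pc(\nu)\big).
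\]
These operators are self-adjoint. The first two interchange $\mathcal S_+$ and $\mathcal S_-$, and $\Theta=\frac12\theta_\pm$ on $\mathcal S_\pm$. We write
\[
I_\Sigma(\psi)=\int_\Sigma\langle\psi,(D_\alpha-\Theta)\psi\rangle\,d\mu,\qquad \langle\psi,\phi\rangle_\Theta=\int_\Sigma\langle\psi,\Theta\phi\rangle\,d\mu,
\]
and $\|\psi\|_\Theta^2=\langle\psi,\psi\rangle_\Theta$ when $\Theta\geq0$.

\begin{lemma}[Witten's identity]\label{witten}
For a spinor field $\psi$ let $U(X)=\re\langle\psi,\hn_X\psi-c(X)\hD\psi\rangle$. Then
\begin{equation}\label{div}
\diver U=|\hn\psi|^2-|\hD\psi|^2+\tfrac12\langle\psi,(\mu+c(J))\psi\rangle .
\end{equation}
Along $\Sigma$ we have
\begin{equation}\label{bdry}
\hn_\nu-c(\nu)\hD=-c(\nu)c(e_a)\hn_{e_a}=D_\alpha-\Theta,
\end{equation}
so the flux of $U$ through $\Sigma$ is $I_\Sigma(\psi)$.
\end{lemma}

\begin{proof}
Without the terms in $k$, the Lichnerowicz formula gives the divergence $|\nabla\psi|^2-|c(e_i)\nabla_{e_i}\psi|^2+\frac14\mathrm{Sc}\,|\psi|^2$. Let $\Pi=k-(\tr k)g$. The terms in $k$ add $\frac12\langle\psi,c(\Pi X)\psi\rangle$ to $U(X)$, and hence add
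\[
\tfrac12\langle\psi,c(J)\psi\rangle+\re\langle\nabla_{e_i}\psi,c(\Pi e_i)\psi\rangle
\]
to its divergence. They add $\re\langle\nabla_{e_i}\psi,c(\Pi e_i)\psi\rangle+\frac14(|k|^2-(\tr k)^2)|\psi|^2$ to $|\hn\psi|^2-|\hD\psi|^2$. This proves \eqref{div}. If $B$ is the second fundamental form of $\Sigma$ in $M$, then
\[
\hn_{e_a}=\nabla^\Sigma_{e_a}+\tfrac12B_{ab}\,c(e_b)c(\nu)+\tfrac12k_{ab}\,c(e_b)+\tfrac12\alpha_a\,c(\nu).
\]
The four terms contribute $D$, $-\frac12H$, $-\frac12Pc(\nu)$ and $\frac12c(\alpha)$ to \eqref{bdry}.
\end{proof}

A sphere has only one spin structure. So for any spacelike sphere with a normal frame, $D_\alpha$ and $\Theta$ are determined by $(\gamma,H,P,\alpha)$.

\begin{lemma}\label{gauge}
On a sphere $D_\alpha$ is invertible. If the sphere is untrapped, the operator $T=\Theta^{1/2}D_\alpha^{-1}\Theta^{1/2}$ does not depend on the normal frame, and in a balanced frame it is unitarily equivalent to $\Theta^{1/2}D^{-1}\Theta^{1/2}$.
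\end{lemma}

\begin{proof}
Boosting the frame by a function $\varphi$ replaces $\theta_\pm$ by $e^{\pm\varphi}\theta_\pm$ and $\alpha$ by $\alpha+d\varphi$. Solving $\Delta^\Sigma\varphi=-\diver_\Sigma\alpha$ therefore gives a balanced frame. Let $G=\exp(\frac12\varphi\,c(\nu))$. Since $D_\alpha=c(e_a)c(\nu)\big(\nabla^\Sigma_{e_a}+\frac12\alpha_ac(\nu)\big)$ and $Gc(e_a)=c(e_a)G^{-1}$, the boost replaces $D_\alpha$ by $GD_\alpha G$ and $\Theta$ by $G\Theta G$.

In a balanced frame $\alpha=*d\beta$ for a function $\beta$. Since $c(*X)=\ii c(X)c(\nu)$ for tangent vectors $X$, we get $D_\alpha=e^{-\ii\beta/2}De^{\ii\beta/2}$. The operator $D$ is invertible by Theorem \ref{baer}, and all claims follow.
\end{proof}

We may thus compute $s_1$ and $s_2$ from $T$ in any frame. As $T$ anticommutes with $c(\nu)$, its spectrum is symmetric and $\|T\|=s_1$. The eigenvectors of $T$ for an eigenvalue $s>0$ are the fields $\Theta^{1/2}\chi$, where
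\begin{equation}\label{eigen}
sD_\alpha\chi=\Theta\chi .
\end{equation}
We call a nonzero solution $\chi$ an \emph{eigenspinor}. It is smooth. Pairing \eqref{eigen} with $\chi_+$ and with $\chi_-$ shows that $\|\chi_+\|_\Theta=\|\chi_-\|_\Theta$. This number is positive, because $D_\alpha$ is injective.

\begin{lemma}\label{values}
Let $\Sigma$ be an untrapped sphere. If $\gamma$ is round, $\theta_\pm$ are constant and $\alpha=0$, then $m_1=m_2=\EH$. If $\theta_+\equiv0$ or $\theta_-\equiv0$, then $m_1=m_2=\sqrt{|\Sigma|/16\pi}$.
\end{lemma}

\begin{proof}
Recall that $D_\alpha^{-1}$ interchanges $\mathcal S_+$ and $\mathcal S_-$. In the second case this gives $T=0$. In the first it gives $T=\frac12\sqrt{\theta_+\theta_-}\,D^{-1}$. If $r$ is the radius, the largest eigenvalue of $D^{-1}$ is $r$ and it is double. So $s_1^2=s_2^2=\frac14r^2\theta_+\theta_-=\frac1{16\pi}\int_\Sigma\theta_+\theta_-\,d\mu$.
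\end{proof}

The first case contains the spheres of symmetry, on which $\EH$ is the Misner--Sharp mass.

\subsection{Positivity}
We allow inner boundaries, since they are needed for rigidity and in Section \ref{sechawking}.

\begin{definition}\label{admissible}
A closed connected surface $\Gamma$ with a chosen unit normal is \emph{admissible} if it is of one of the following types. To each type we attach a boundary condition.
\begin{itemize}
\item[(a)] $\theta_+\leq0$. The condition is $\psi_-=0$.
\item[(b)] $\theta_-\leq0$. The condition is $\psi_+=0$.
\item[(c)] $\Gamma$ is an untrapped sphere with $m_1(\Gamma)\geq0$. The condition is $\psi_-=D_\alpha^{-1}\Theta\psi_+$.
\end{itemize}
\end{definition}

In cases (a) and (b) the condition gives $I_\Gamma(\psi)=-\langle\psi,\psi\rangle_\Theta\geq0$. In case (c) we have $D_\alpha\psi_-=\Theta\psi_+$ and $\Theta^{1/2}\psi_-=T\Theta^{1/2}\psi_+$, so
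\begin{equation}\label{inner}
I_\Gamma(\psi)=\|\psi_+\|_\Theta^2-\|\psi_-\|_\Theta^2\geq\big(1-s_1(\Gamma)^2\big)\|\psi_+\|_\Theta^2\geq0 .
\end{equation}

\begin{theorem}\label{positivity}
Let $(\Omega,g,k)$ be compact and satisfy the dominant energy condition, with $\partial\Omega=\Sigma\sqcup\Gamma_1\sqcup\dots\sqcup\Gamma_N$, $N\geq0$. Assume that $\Sigma$ is an untrapped sphere for the normal pointing out of $\Omega$, and that each $\Gamma_i$ is admissible for the normal pointing into $\Omega$. Then $m_1(\Sigma)\geq0$, that is, $\Es(\Sigma)\geq\Ps(\Sigma)$. The inequality is strict if some $\Gamma_i$ is a sphere of type \emph{(a)} or \emph{(b)}, or is of type \emph{(c)} with $m_1(\Gamma_i)>0$.
\end{theorem}

\begin{proof}
Consider the problem $\hD\psi=0$ in $\Omega$, with $\psi_+$ prescribed on $\Sigma$ and the conditions of Definition \ref{admissible} on the $\Gamma_i$. The operator $D_\alpha^{-1}\Theta$ has order $-1$. By Lemma \ref{fredholm} the problem is therefore Fredholm of index zero, and its solutions are smooth when the data are. By Lemma \ref{witten} every solution satisfies
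\begin{equation}\label{integrated}
I_\Sigma(\psi)\geq\int_\Omega|\hn\psi|^2\,dv+\sum_iI_{\Gamma_i}(\psi),
\end{equation}
and all terms on the right are nonnegative. If $\psi_+=0$ on $\Sigma$, the left side is $-\|\psi_-\|_\Theta^2\leq0$. Then $\psi$ is parallel, and $\psi=0$ by \eqref{zero}. Hence the problem is uniquely solvable.

If $s_1(\Sigma)=0$ there is nothing to prove. Otherwise let $\chi$ be an eigenspinor for $s=s_1(\Sigma)$, and let $\psi$ be the solution with $\psi_+=\chi_+$ on $\Sigma$. Using $D_\alpha\chi_+=s^{-1}\Theta\chi_-$ and $\|\chi_+\|_\Theta=\|\chi_-\|_\Theta$, we find
\begin{align*}
I_\Sigma(\psi)&=2s^{-1}\re\langle\psi_-,\chi_-\rangle_\Theta-\|\chi_+\|_\Theta^2-\|\psi_-\|_\Theta^2\\
&=(s^{-2}-1)\|\chi_+\|_\Theta^2-\|\psi_--s^{-1}\chi_-\|_\Theta^2 .
\end{align*}
Together with \eqref{integrated} this gives
\begin{equation}\label{main}
(s^{-2}-1)\|\chi_+\|_\Theta^2\geq\|\psi_--s^{-1}\chi_-\|_\Theta^2+\int_\Omega|\hn\psi|^2\,dv+\sum_iI_{\Gamma_i}(\psi).
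\end{equation}
Therefore $s\leq1$.

Suppose that $s=1$. Then $\psi$ is a nonzero parallel spinor and $I_{\Gamma_i}(\psi)=0$ for all $i$. By \eqref{zero}, no $\Gamma_i$ is a sphere of type (a) or (b). If $\Gamma_i$ were of type (c) with $m_1(\Gamma_i)>0$, then \eqref{inner} would give $\Theta\psi_+=0$ and hence $\psi_-=0$ on $\Gamma_i$. This also contradicts \eqref{zero}.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{rigidity}
Let $(\Omega,g,k)$ be compact, satisfy the dominant energy condition, and have an untrapped sphere $\Sigma$ as its boundary.

$(i)$ $\Es(\Sigma)=\Ps(\Sigma)$ if and only if $\Omega$ carries a nonzero parallel spinor.

$(ii)$ $\Es(\Sigma)=0$ if and only if $(\Omega,g,k)$ is induced by a spacelike immersion of $\Omega$ into Minkowski spacetime.
\end{theorem}

\begin{proof}
By \eqref{bdry}, the restriction to $\Sigma$ of a parallel spinor solves \eqref{eigen} with $s=1$, and restriction is injective. Conversely, let $\chi$ be an eigenspinor for $s=1$. By \eqref{main} the solution $\psi$ with $\psi_+=\chi_+$ is parallel, and the linear map $\chi\mapsto\psi$ is injective. So the multiplicity of $1$ as an eigenvalue of $T$ equals the dimension of the space of parallel spinors. Since $s_2\leq s_1\leq1$, this proves $(i)$. It also shows that $\Es=0$ if and only if there are two independent parallel spinors.

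An immersion into Minkowski spacetime provides two such spinors, for the induced spin structure. Conversely, assume $\Es=0$. We claim that $H^1(\Omega;\mathbb R)=0$. If not, $\Omega$ has a connected double cover, whose boundary consists of two copies of $\Sigma$. With respect to the inward normal, the second copy is a sphere of type (a). Theorem \ref{positivity} then gives $m_1(\Sigma)>0$, a contradiction.

Let $\Psi:\mathbb C^2\to\mathcal S$ have two independent parallel spinors as its columns. Put $n=\Psi^*\Psi$ and $\eta(X)=\Psi^*c(X)\Psi$. These take values in the Hermitian $2\times2$ matrices, which form Minkowski spacetime with the quadratic form $-\det$. From $\nabla_X\Psi=-\frac12c(kX)\Psi$ we obtain
\[
(\nabla_X\eta)(Y)=-k(X,Y)\,n,\qquad dn(X)=-\eta(kX).
\]
As $c(kX)$ is trace free, $\det n$ is constant, and we normalize it to be $1$. Then $-\det(tn+\eta(X))=-t^2+|X|^2$. The form $\eta$ is closed, so $\eta=-dF$ for a map $F$. This map is an isometric immersion with future unit normal $n$. Since $dn=dF\circ k$, its second fundamental form is $k$.
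\end{proof}

\section{Small and large sphere limits}
Let $\gamma_0$ and $d\mu_0$ be the metric and the measure of the unit sphere $\mathbb S^2\subset\mathbb R^3$. A sphere $\Sigma$ is \emph{$\epsilon$-round of radius $r$} if, for some parametrization by $\mathbb S^2$ and some normal frame,
\[
\|r^{-2}\gamma-\gamma_0\|_{C^1}+\|r\theta_+-2\|_{C^0}+\|r\theta_--2\|_{C^0}+\|\alpha\|_{C^0}\leq\epsilon,
\]
with norms taken with respect to $\gamma_0$. The $s_j$ are invariant under scaling. On such spheres, Lemma \ref{perturb} computes them from any two dimensional space of approximate solutions of $(D_\alpha-\Theta)\psi=0$, with an error that is quadratic in the defect.

\subsection{Small spheres}
Let $p$ be a point of a spacetime $(M^4,g^4)$ and let $e_0,\dots,e_3$ be an orthonormal basis of $T_pM^4$, with $e_0$ future directed. The spheres $\Sigma_r$ shrink to $p$ with observer $e_0$ if
\[
\Sigma_r=\exp_p\big(rY_r(\mathbb S^2)\big),
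\]
where the smooth maps $Y_r:\mathbb S^2\to T_pM^4$ converge in $C^2$, as $r\to0$, to $Y_0(x)=y_0+x^ie_i$ for some $y_0\in T_pM^4$. For light cuts $y_0=e_0$, and for geodesic spheres of a hypersurface $y_0=0$. For the leaves in \cite{P1}, $y_0$ is the initial velocity of the curve of centers.

In vacuum, let $\mathsf E$ and $\mathsf B$ be the electric and magnetic parts of the Weyl tensor at $p$ with respect to $e_0$. They are symmetric and trace free. The energy and momentum components of the Bel--Robinson tensor are
\[
\mu_{BR}=|\mathsf E|^2+|\mathsf B|^2,\qquad (J_{BR})_i=2\varepsilon_{ijl}\,\mathsf E_{jn}\mathsf B_{ln}.
\]

\begin{theorem}\label{small}
If $\Sigma_r$ shrinks to $p$ with observer $e_0$, then $\Sigma_r$ is untrapped for small $r$ and
\[
m_{1,2}(\Sigma_r)=\frac{r^3}{6}\big(\mu\mp|J|\big)+o(r^3).
\]
If the Ricci tensor of $g^4$ vanishes near $p$, then
\[
m_{1,2}(\Sigma_r)=\frac{r^5}{90}\big(\mu_{BR}\mp|J_{BR}|\big)+o(r^5).
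\]
\end{theorem}

\begin{proof}
We work on $T_pM^4$ with the pullback of $r^{-2}g^4$ by $y\mapsto\exp_p(ry)$. This metric converges smoothly to the Minkowski metric on compact sets. Extend $Y_r-Y_0$ to the closed unit ball $\mathbb B$ by means of a radial cutoff function. We obtain smooth maps of $\mathbb B$ that converge in $C^2$ to $x\mapsto y_0+x^ie_i$. For small $r$ their images are spacelike balls $\Omega_r$ bounded by $\Sigma_r$, on which $g\to\delta$ in $C^1$ and $k\to0$ in $C^0$. In particular $\Sigma_r$ is $o(1)$-round of radius $1$. The densities on $\Omega_r$ are components of the Einstein tensor, so they equal $r^2\mu+o(r^2)$ and $r^2J+o(r^2)$, with $\mu$ and $J$ taken at $p$.

Trivialize the Weyl spinor bundle by parallel transport along the geodesics from $p$, and let $\mathcal R$ be its curvature at $p$. The connection form of the rescaled metric at $y$ is $\frac12r^2\mathcal R(y,\cdot)+\OO(r^3)$. In the coordinates $x\in\mathbb B$ we thus have, uniformly,
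\begin{equation}\label{radial}
\hn_{j}=\partial_j+\tfrac12r^2\,\mathcal R(y_0+x,e_j)+o(r^2).
\end{equation}
The Hermitian product along $\Omega_r$ converges to the standard one on $\mathbb C^2$, and $c(\partial_j)\to\sigma_j$. We write $\sigma(x)=x^j\sigma_j$.

Take first the constant fields $\psi=\psi_0\in\mathbb C^2$. Then $\hn\psi=\OO(r^2)$, so $(D_\alpha-\Theta)\psi=\OO(r^2)$ by \eqref{bdry}. Integrating \eqref{div} over $\Omega_r$ gives
\[
I_{\Sigma_r}(\psi)=\frac{2\pi}{3}r^2\langle\psi_0,(\mu+\sigma(J))\psi_0\rangle+o(r^2),\qquad \|\psi\|_\Theta^2=4\pi|\psi_0|^2+o(1).
\]
Lemma \ref{perturb}, with $\delta=\OO(r^2)$, yields $1-s_{1,2}^2=\frac13r^2(\mu\mp|J|)+o(r^2)$. In the original metric $\sqrt{|\Sigma_r|/16\pi}=\frac r2+o(r)$, and the first claim follows.

Now assume vacuum. Computing the curvature of $\hn$ on a hypersurface with $k(p)=0$, and using the Gauss and Codazzi equations, we get
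\[
\mathcal R(e_i,e_j)=\tfrac{\ii}{2}\,\varepsilon_{ijl}\,Q_{ln}\sigma_n,\qquad Q=\pm\mathsf E\pm\ii\mathsf B .
\]
The two signs depend on conventions and play no role. Put $\omega_l=\frac\ii2Q_{ln}\sigma_n\psi_0$ and $\omega(x)=x^l\omega_l$. Since $Q$ is symmetric and trace free, $\sigma_l\omega_l=0$. Multiplying this by $\sigma_i$ gives
\begin{equation}\label{algebra}
\sigma_j\sigma_i\,\omega_j=2\omega_i,\qquad \varepsilon_{ijl}\,\sigma_j\omega_l=-\ii\,\omega_i .
\end{equation}
We use the corrected fields
\[
\psi=\psi_0+r^2\Big(\tfrac\ii6\,\sigma(x)\omega(x)-\tfrac12\mathcal R(y_0,x)\psi_0\Big),
\]
which depend linearly on $\psi_0$. By \eqref{radial}, $\hn_j\psi=r^2\xi_j+o(r^2)$, where
\[
\xi_j=x^i\Big(\tfrac12\varepsilon_{ijl}\,\omega_l+\tfrac\ii6(\sigma_i\omega_j+\sigma_j\omega_i)\Big).
\]
From \eqref{algebra} we compute
\[
\sigma_j\xi_j=\Big(-\frac\ii2+\frac{5\ii}6\Big)\omega(x)=\frac\ii3\,\omega(x),\qquad x^j\xi_j=\frac\ii3\,\sigma(x)\omega(x).
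\]
Hence $x^j\xi_j-\sigma(x)\sigma_j\xi_j=0$, and \eqref{bdry} shows that $(D_\alpha-\Theta)\psi=o(r^2)$ on $\Sigma_r$.

Let $|\omega|^2=\sum_l|\omega_l|^2$. By \eqref{algebra}, $\sum_{i,j}|\sigma_i\omega_j+\sigma_j\omega_i|^2=10|\omega|^2$. The symmetric and antisymmetric parts in $\xi_j$ are orthogonal, and $\int_{\mathbb B}x^ix^j\,dx=\frac{4\pi}{15}\delta_{ij}$. So \eqref{div} gives
\[
I_{\Sigma_r}(\psi)=\frac{4\pi}{15}\Big(\frac12+\frac{10}{36}-\frac19\Big)|\omega|^2r^4+o(r^4)=\frac{8\pi}{45}|\omega|^2r^4+o(r^4).
\]
Finally,
\[
|\omega|^2=\tfrac14\big\langle\psi_0,\overline{Q}_{lj}Q_{ln}\,\sigma_j\sigma_n\psi_0\big\rangle=\tfrac14\big\langle\psi_0,(\mu_{BR}\pm\sigma(J_{BR}))\psi_0\big\rangle .
\]
Lemma \ref{perturb}, now with $\delta=o(r^2)$, yields $1-s_{1,2}^2=\frac1{45}r^4(\mu_{BR}\mp|J_{BR}|)+o(r^4)$. This proves the second claim.
\end{proof}

\begin{remark}
On the critical spheres of \cite{Fr,P1}, Theorem \ref{small} and \eqref{excess} give $\EH-\Es=\frac1{10}|\mathring k|^2r^3+o(r^3)$. Along light cuts the two energies have the same leading term. The excess suspected in \cite{P1} is thus exactly the amount by which $\EH$ exceeds $\Es$ at leading order.
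\end{remark}

\subsection{Large spheres}

\begin{lemma}\label{firstorder}
Let $\Sigma$ be $\epsilon$-round of radius $r$, with $\epsilon$ small, and let $h=r^{-2}\gamma-\gamma_0$. Then
\[
m_{1,2}(\Sigma)=\mathbf e\mp|\mathbf p|+\OO(r\epsilon^2),\qquad \EH(\Sigma)=\mathbf e+\OO(r\epsilon^2),
\]
where, with $\alpha$ regarded as a vector field on $\mathbb S^2\subset\mathbb R^3$,
\[
\mathbf e=\frac r{8\pi}\int_{\mathbb S^2}\Big(2-rH-\frac12\tr_{\gamma_0}h\Big)d\mu_0,\qquad \mathbf p=\frac r{8\pi}\int_{\mathbb S^2}\big(\alpha-rP\,x\big)d\mu_0 .
\]
\end{lemma}

\begin{proof}
Scale to $r=1$. The formula for $\EH$ is the linearization of \eqref{hawking}. Identify the spinor bundle of $\gamma$ with $\mathbb S^2\times\mathbb C^2$ as in \eqref{identify}. A constant $\psi_0$ satisfies $\nabla^0_X\psi_0=-\frac12\sigma(X)\sigma(x)\psi_0$. So the first term of \eqref{identify} sends $\psi_0$ to $\frac12(\tr b)\psi_0$, where $\tr b=2-\frac12\tr_{\gamma_0}h+\OO(\epsilon^2)$. The second term is $\OO(\epsilon)$ and skew-Hermitian, so it does not contribute to the real number $I_\Sigma(\psi_0)$. Therefore $(D_\alpha-\Theta)\psi_0=\OO(\epsilon)$ and
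\[
I_\Sigma(\psi_0)=4\pi\langle\psi_0,(\mathbf e+\sigma(\mathbf p))\psi_0\rangle+\OO(\epsilon^2),\qquad\|\psi_0\|^2_\Theta=4\pi|\psi_0|^2+\OO(\epsilon).
\]
The claim follows from Lemma \ref{perturb}.
\end{proof}

We call $(M,g,k)$ \emph{asymptotically flat} if the complement of a compact set has coordinates $x\in\mathbb R^3$, $|x|>r_0$, in which
\[
|g-\delta|+|x|\,|\partial g|+|x|^2|\partial^2g|+|x|\,|k|+|x|^2|\partial k|=\OO(|x|^{-\tau})
\]
for some $\tau>\frac12$, and if $\mu$ and $|J|$ are integrable. We write $S_r=\{|x|=r\}$.

At future null infinity we assume the Bondi--Sachs form \cite{MW}
\[
g^4=-UV\,du^2-2U\,du\,dr+r^2q_{AB}(dx^A+W^Adu)(dx^B+W^Bdu),
\]
with $\det q=\det\gamma_0$ and the following expansions, which may be differentiated:
\begin{align*}
q&=\gamma_0+r^{-1}\mathsf C+\OO(r^{-2}), & U&=1+\OO(r^{-2}),\\
V&=1-2r^{-1}\mathfrak m+\OO(r^{-2}), & W&=\tfrac12r^{-2}\diver\mathsf C+\OO(r^{-3}).
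\end{align*}
Here $\mathsf C$ is trace free and $\diver$ refers to $\gamma_0$. The Bondi energy and momentum at retarded time $u$ are $\frac1{4\pi}\int\mathfrak m\,d\mu_0$ and $\frac1{4\pi}\int\mathfrak m\,x\,d\mu_0$.

\begin{theorem}\label{large}
In an asymptotically flat initial data set, $\Es(S_r)\to E$ and $\Ps(S_r)\to|\mathbf P|$ as $r\to\infty$. On the spheres of constant $u$ and $r$ in Bondi--Sachs coordinates, $\Es$ and $\Ps$ converge to the Bondi energy and to the length of the Bondi momentum.
\end{theorem}

\begin{proof}
The spheres $S_r$ are $\OO(r^{-\tau})$-round, so the error in Lemma \ref{firstorder} is $\OO(r^{1-2\tau})=o(1)$. Since $\alpha-P\nu=k(\nu,\cdot)-(\tr k)\nu$, the vector $\mathbf p$ converges to $\mathbf P$. Write $g=\delta+f$, and let $\tr_Sf$, $f_{rr}$ and $f_r^\top$ be the Euclidean tangential trace, radial component and mixed part of $f$. Then
\[
H=\frac2r+\frac12\partial_r\tr_Sf-\diver_{S_r}f_r^\top-\frac1rf_{rr}+\OO(r^{-1-2\tau}),
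\]
and hence
\[
\mathbf e=\frac1{16\pi}\int_{S_r}\Big(\frac2rf_{rr}-\frac1r\tr_Sf-\partial_r\tr_Sf\Big)d\mu+o(1).
\]
The integrand differs from the ADM integrand $(\partial_jf_{ij}-\partial_if_{jj})x^i/r$ by $\diver_{S_r}f_r^\top$. So $\mathbf e\to E$.

At null infinity take the frame with $e_0+\nu=\partial_r$ and $e_0-\nu=\frac2U(\partial_u-W^A\partial_A-\frac V2\partial_r)$. Then $\theta_+=\frac2r$ and $\theta_-=\frac2U(\frac Vr+\diver W)$, and the Koszul formula gives $\alpha_A=\frac1{2U}(\partial_AU-r^2q_{AB}\partial_rW^B)$. Up to terms of order $r^{-2}$, we get $\tr_{\gamma_0}h=0$ and
\[
2-rH=rP=\frac{2\mathfrak m}{r}-\frac1{2r}\diver\diver\mathsf C,\qquad \alpha=\frac1{2r}\diver\mathsf C .
\]
So the spheres are $\OO(r^{-1})$-round. The terms in $\mathsf C$ integrate to zero in $\mathbf e$ and $\mathbf p$, because $\mathsf C$ is trace free and the Hessian of $x^i$ on $\mathbb S^2$ is $-x^i\gamma_0$. Hence $\mathbf e\to\frac1{4\pi}\int\mathfrak m\,d\mu_0$ and $\mathbf p\to-\frac1{4\pi}\int\mathfrak m\,x\,d\mu_0$.
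\end{proof}

\section{The Hawking energy and the total mass}\label{sechawking}

\begin{theorem}\label{comparison}
On every untrapped sphere we have, in any balanced frame,
\begin{equation}\label{maxbound}
s_1^2\leq\frac1{16\pi}\int_\Sigma\max(\theta_+,\theta_-)^2\,d\mu .
\end{equation}
If $\Sigma$ is time flat, then $\Ps(\Sigma)=0$ and $\EH(\Sigma)\leq\Es(\Sigma)$, with equality if and only if the metric $\theta_+\theta_-\,\gamma$ has constant curvature.
\end{theorem}

\begin{proof}
Let $f>0$ be smooth. The Dirac operator of $f^2\gamma$ is $f^{-3/2}Df^{1/2}$, so its eigenvalues are the inverses of those of $f^{1/2}D^{-1}f^{1/2}$. Theorem \ref{baer} gives
\[
\|f^{1/2}D^{-1}f^{1/2}\|^2\leq\frac1{4\pi}\int_\Sigma f^2\,d\mu,
\]
with equality if and only if $f^2\gamma$ has constant curvature. If $f\geq\frac12\max(\theta_+,\theta_-)$, then $\Theta^{1/2}f^{-1/2}$ has norm at most one, so $s_1\leq\|f^{1/2}D^{-1}f^{1/2}\|$. Letting $f$ converge uniformly to $\frac12\max(\theta_+,\theta_-)$ proves \eqref{maxbound}.

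If $\Sigma$ is time flat, there is a balanced frame in which $\Theta$ is multiplication by $f=\frac12\sqrt{\theta_+\theta_-}$. The operator $f^{1/2}D^{-1}f^{1/2}$ commutes with $\mathfrak j$, so its eigenvalues have even multiplicity and $s_1=s_2$. The inequality above is then $\EH\leq\Es$.
\end{proof}

To pass to the total mass we need an estimate in a nearly flat shell. We consider data on $\{r\leq|x|\leq R\}\subset\mathbb R^3$, where $R=\infty$ is allowed, that satisfy
\begin{equation}\label{weak}
|g-\delta|+|x|\,\big(|\partial g|+|k|\big)\leq\epsilon\,\big(r/|x|\big)^{1/2}.
\end{equation}
Below, $\epsilon_1>0$ is a small universal constant, and $C$ denotes universal constants.

\begin{lemma}\label{shell}
Let $\Omega$ be as in Theorem \ref{positivity}. Suppose that it contains a shell $\{1\leq|x|\leq R\}$ with $\Sigma=S_R$, on which \eqref{weak} holds with $r=1$ and $\epsilon\leq\epsilon_1$. Then there are a spinor field $\psi$ on $\Omega$, satisfying the boundary conditions on the $\Gamma_i$, and a number $Z\geq\int_\Omega|\hn\psi|^2dv$ such that
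\begin{align}
Z+\sum_iI_{\Gamma_i}(\psi)&\leq4\pi(1+C\epsilon)\,m_1(S_R),\label{shell1}\\
\int_{S_1}\langle\psi_+,\Theta\psi_+\rangle\,d\mu&\geq2\pi-C\big(\epsilon+\sqrt Z\big).\label{shell2}
\end{align}
\end{lemma}

\begin{proof}
Trivialize $\mathcal S$ over the shell by means of the frame $g^{-1/2}\partial_i$. The connection form of $\hn$ is then bounded by $C\epsilon|x|^{-3/2}$, and every $S_\rho$ is $C\epsilon$-round of radius $\rho$. By \eqref{bdry}, Lemma \ref{perturb} applies to the rescaled sphere $S_R$ and the constant spinors, with $\delta=C\epsilon$. It shows that $s=s_1(S_R)=1+\OO(\epsilon)$. It also gives an eigenspinor $\chi$ for $s$ and a constant unit spinor $\psi_0$ with $\|\chi(R\,\cdot)-\psi_0\|_{L^2(\mathbb S^2)}\leq C\epsilon$. In particular
\[
\|\chi_+\|_\Theta^2=\tfrac12\|\chi\|_\Theta^2=2\pi R\,(1+\OO(\epsilon)).
\]
Let $\psi$ be the solution in \eqref{main}, and let $Z$ be the sum of the first two terms on the right of \eqref{main}. Then \eqref{main} gives \eqref{shell1}.

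Put $f(\rho)=\|\psi(\rho\,\cdot)-\psi_0\|_{L^2(\mathbb S^2)}$. On $S_R$ we have $\psi-\chi=\psi_--\chi_-$, so $f(R)\leq C(\epsilon+\sqrt Z)$. For almost every $\rho$,
\[
|f'(\rho)|\leq C\|\hn\psi(\rho\,\cdot)\|_{L^2(\mathbb S^2)}+C\epsilon\rho^{-3/2}\big(1+f(\rho)\big).
\]
By the Cauchy--Schwarz inequality and $\int_1^\infty\rho^{-2}d\rho=1$, the integral of the first term over $[1,R]$ is at most $C\sqrt Z$. Gronwall's inequality gives $f(1)\leq C(\epsilon+\sqrt Z)$. On $S_1$ we have $\|(\psi_0)_+\|_\Theta^2=2\pi+\OO(\epsilon)$, and \eqref{shell2} follows.
\end{proof}

\begin{theorem}\label{monotone}
Suppose that the dominant energy condition and \eqref{weak} hold on $\{r\leq|x|\leq R\}$, with $R<\infty$ and $\epsilon\leq\epsilon_1$. If $m_1(S_r)\geq0$, then $m_1(S_R)\geq(1-C\epsilon)\,m_1(S_r)$.
\end{theorem}

\begin{proof}
Scale to $r=1$ and apply Lemma \ref{shell} to the shell itself, with $\Gamma_1=S_1$ of type (c). Let $t=1-s_1(S_1)^2$. Then $0\leq t\leq C\epsilon$ and $m_1(S_1)=\frac t2(1+\OO(\epsilon))$. By \eqref{inner}, \eqref{shell1} and \eqref{shell2},
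\[
4\pi(1+C\epsilon)\,m_1(S_R)\geq Z+t\big(2\pi-C\epsilon-C\sqrt Z\big)\geq t\big(2\pi-C\epsilon-\tfrac14C^2t\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{pmt}
Let $(M,g,k)$ be asymptotically flat and satisfy the dominant energy condition. Assume that every component of $\partial M$ is admissible for the normal pointing into $M$. Then $E\geq|\mathbf P|$. The inequality is strict if some component is an untrapped sphere with $m_1>0$.

If $M=\{|x|\geq r\}$, $m_1(S_r)\geq0$ and \eqref{weak} holds with $\epsilon\leq\epsilon_1$, then $E-|\mathbf P|\geq(1-C\epsilon)\,m_1(S_r)$.
\end{theorem}

\begin{proof}
Let $\Omega_R$ be the compact region inside $S_R$. For large $R$, Theorem \ref{positivity} gives $m_1(S_R)\geq0$, and $m_1(S_R)\to E-|\mathbf P|$ by Theorem \ref{large}. This proves the first claim. The last one follows from Theorem \ref{monotone} in the same way.

Suppose that $E=|\mathbf P|$ and that a component $\Gamma$ has $m_1(\Gamma)>0$. We treat $\Gamma$ as being of type (c). After scaling, \eqref{weak} holds on $\{|x|\geq1\}$ with $r=1$ and with $\epsilon$ as small as we like. Let $\psi_R$ be the field given by Lemma \ref{shell} on $\Omega_R$. By \eqref{shell1} and \eqref{inner}, as $R\to\infty$,
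\[
\int_{\Omega_1}|\hn\psi_R|^2\,dv\to0,\qquad \int_\Gamma\langle(\psi_R)_+,\Theta(\psi_R)_+\rangle\,d\mu\to0 .
\]
By \eqref{shell2} and the trace inequality, $\|\psi_R\|_{L^2(\Omega_1)}$ stays away from zero. Divide $\psi_R$ by this norm. By Rellich's theorem a subsequence converges in $H^1(\Omega_1)$ to a nonzero parallel spinor $\psi$. On $\Gamma$ it satisfies $\Theta\psi_+=0$, and hence $\psi_-=D_\alpha^{-1}\Theta\psi_+=0$. This contradicts \eqref{zero}.
\end{proof}

On a time flat sphere $m_1\geq\EH$ by Theorem \ref{comparison}. So Theorem \ref{pmt} gives the last theorem of the introduction.

\begin{remark}
$(i)$ Time flatness cannot be dropped. Take a compactly supported perturbation of a hyperplane in Minkowski spacetime with $\mathring k(p)\neq0$, and remove a small geodesic ball around $p$. Then $E=|\mathbf P|=0$, while the boundary has $\EH>0$ by \eqref{excess}. For a general untrapped boundary, \eqref{maxbound} gives the sufficient condition $\int_\Sigma\max(\theta_+,\theta_-)^2d\mu\leq16\pi$ in a balanced frame.

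$(ii)$ Exteriors of spheres of symmetry in Schwarzschild data with small mass of either sign show that neither the threshold $\EH\geq0$ nor the leading factor $1$ can be improved.
\end{remark}

\appendix
\section{Some results on Dirac operators}

\begin{theorem}[B\"ar \cite{Ba}]\label{baer}
For every metric on the $2$-sphere $\Sigma$, each eigenvalue $\lambda$ of the Dirac operator satisfies $\lambda^2|\Sigma|\geq4\pi$. Equality holds for the eigenvalue of least absolute value if and only if the curvature is constant.
\end{theorem}

\begin{lemma}\label{fredholm}
Let $(\Omega,g,k)$ be compact. On each component of $\partial\Omega$ let $\pi\psi$ be one of $\psi_+$ and $\psi_-$. Then $\psi\mapsto(\hD\psi,\pi\psi)$ is a Fredholm map of index zero from $H^1(\Omega)$ to $L^2(\Omega)\oplus H^{1/2}(\partial\Omega)$, where the last space consists of sections of the chosen half spinor bundles. If the image of $\psi$ lies in $H^m\oplus H^{m+1/2}$, then $\psi\in H^{m+1}$.
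\end{lemma}

\begin{proof}
These are the MIT bag boundary conditions. They are elliptic \cite{HMRo,BB}, which gives the Fredholm property and the regularity. For the index we may take $k=0$ and homogeneous boundary conditions. By Green's formula, the adjoint of $c(e_i)\nabla_{e_i}$ with the condition $\psi_\pm=0$ is $-c(e_i)\nabla_{e_i}$ with the condition $\psi_\mp=0$. The map $\mathfrak j$ anticommutes with $c(e_i)\nabla_{e_i}$ and interchanges $\mathcal S_+$ and $\mathcal S_-$. So it maps the kernel onto the kernel of the adjoint.
\end{proof}

Let $\Sigma$ be $\epsilon$-round of radius $1$, and let $b$ be the positive $\gamma_0$-symmetric endomorphism with $\gamma(b\,\cdot,b\,\cdot)=\gamma_0$. It takes $\gamma_0$-orthonormal frames $e_a$ to $\gamma$-orthonormal frames. This identifies the spinor bundle of $\gamma$ with that of $\gamma_0$, which is $\mathbb S^2\times\mathbb C^2$ with $c(\nu)=\sigma(x)$; see \cite{BG}. The spin connection of $\gamma$ becomes $\nabla^0+\ii\zeta\,\sigma(x)$, where $\nabla^0$ is that of $\gamma_0$ and $\zeta$ is a real $1$-form with $|\zeta|\leq C\epsilon$. Hence
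\begin{equation}\label{identify}
D=\sigma(e_a)\sigma(x)\nabla^0_{be_a}+\ii\,\zeta(be_a)\,\sigma(e_a).
\end{equation}

\begin{lemma}\label{perturb}
There are $\epsilon_0,C>0$ with the following property. Let $\Sigma$ be $\epsilon_0$-round of radius $1$. Let $\mathcal V$ be a two dimensional complex space of smooth spinor fields on $\Sigma$ such that
\[
\|(D_\alpha-\Theta)\psi\|_{L^2}\leq\delta\|\psi\|_{L^2}\quad\text{for all }\psi\in\mathcal V,
\]
where $\delta\leq\epsilon_0$. Let $q_1\leq q_2$ be the eigenvalues of the form $I_\Sigma$ on $\mathcal V$ with respect to $\|\cdot\|^2_\Theta$. Then
\[
|q_j|\leq C\delta,\qquad|1-s_j^2-2q_j|\leq C\delta^2,\qquad j=1,2 .
\]
Moreover, for every eigenspinor $\chi$ for $s_1$ there is $\psi\in\mathcal V$ with $\|\chi-\psi\|_{L^2}\leq C\delta\|\psi\|_{L^2}$.
\end{lemma}

\begin{proof}
The Dirac operator $D_0$ of $\gamma_0$ has the eigenvalues $\pm n$, $n\geq1$, with multiplicity $2n$. By \eqref{identify}, $D_\alpha-D_0$ has norm $\OO(\epsilon_0)$ as a map from $H^1$ to $L^2$. After conjugation by the square root of $d\mu/d\mu_0$, the operator $T$ is thus self-adjoint on $L^2(d\mu_0)$ and within $\OO(\epsilon_0)$ of $D_0^{-1}$. So $s_1$ and $s_2$ are close to $1$, and the next eigenvalue of $T$ is close to $\frac12$.

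The operator $A=\Theta^{-1}D_\alpha-1$ is self-adjoint for $\langle\cdot,\cdot\rangle_\Theta$, and $I_\Sigma(\psi)=\langle\psi,A\psi\rangle_\Theta$. Its eigenvalues are the numbers $s^{-1}-1$, where $s$ runs through the eigenvalues of $T$. For small $\epsilon_0$, exactly two of them lie in $[-\frac12,\frac12]$, namely $s_1^{-1}-1$ and $s_2^{-1}-1$. Let $\Lambda$ be the corresponding spectral projection. For $\psi\in\mathcal V$ with $\|\psi\|_\Theta=1$ we have
\[
\|(1-\Lambda)\psi\|_\Theta\leq2\|A\psi\|_\Theta\leq C\delta .
\]
So $\Lambda$ maps $\mathcal V$ isomorphically onto the range of $\Lambda$, which proves the last claim. Furthermore $\|\Lambda\psi\|^2_\Theta=1+\OO(\delta^2)$ and
\[
I_\Sigma(\psi)-I_\Sigma(\Lambda\psi)=\langle(1-\Lambda)\psi,A\psi\rangle_\Theta=\OO(\delta^2).
\]
By the min-max principle $s_j^{-1}-1=q_j+\OO(\delta^2)$. Since $|q_j|\leq C\delta$, this gives $1-s_j^2=2q_j+\OO(\delta^2)$.
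\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} C. B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math. Ann. \textbf{293} (1992), 39--46.
\bibitem{BB} C. B\"ar and W. Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. \textbf{17} (2012), 1--78.
\bibitem{BC} R. Bartnik and P. T. Chru\'sciel, \emph{Boundary value problems for Dirac-type equations, with applications}, arXiv:math/0307278.
\bibitem{Be} G. Bergqvist, \emph{Quasilocal mass for event horizons}, Classical Quantum Gravity \textbf{9} (1992), 1753--1768.
\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. \textbf{144} (1992), 581--599.
\bibitem{BJ} H. L. Bray and J. L. Jauregui, \emph{Time flat surfaces and the monotonicity of the spacetime Hawking mass}, Comm. Math. Phys. \textbf{335} (2015), 285--307.
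\bibitem{CY} D. Christodoulou and S.-T. Yau, \emph{Some remarks on the quasi-local mass}, Contemp. Math. \textbf{71} (1988), 9--14.
\bibitem{DM} A. J. Dougan and L. J. Mason, \emph{Quasilocal mass constructions with positive energy}, Phys. Rev. Lett. \textbf{67} (1991), 2119--2122.
\bibitem{EKM} A. Ellithy, V. Kakkat and S. McCormick, \emph{DEC fill-ins, the Bartnik--Bray inner mass, and positive mass theorems with untrapped boundary}, arXiv:2611.33076.
\bibitem{Fr} A. Friedrich, \emph{Concentration of small Hawking type surfaces}, Differential Geom. Appl. \textbf{85} (2022).
\bibitem{GHHP} G. W. Gibbons, S. W. Hawking, G. T. Horowitz and M. J. Perry, \emph{Positive mass theorems for black holes}, Comm. Math. Phys. \textbf{88} (1983), 295--308.
\bibitem{Ha} S. W. Hawking, \emph{Gravitational radiation in an expanding universe}, J. Math. Phys. \textbf{9} (1968), 598--604.
\bibitem{He} M. Herzlich, \emph{A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds}, Comm. Math. Phys. \textbf{188} (1997), 121--133.
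\bibitem{HM} O. Hijazi and S. Montiel, \emph{A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type}, Asian J. Math. \textbf{18} (2014), 489--506.
\bibitem{HMR} O. Hijazi, S. Montiel and S. Raulot, \emph{Dirac operators on time flat submanifolds with applications}, Comm. Math. Phys. \textbf{351} (2017), 1177--1194.
\bibitem{HMRo} O. Hijazi, S. Montiel and A. Rold\'an, \emph{Eigenvalue boundary problems for the Dirac operator}, Comm. Math. Phys. \textbf{231} (2002), 375--390.
\bibitem{HS} G. T. Horowitz and B. G. Schmidt, \emph{Note on gravitational energy}, Proc. Roy. Soc. London Ser. A \textbf{381} (1982), 215--224.
\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.
\bibitem{Ja} J. L. Jauregui, \emph{Fill-ins of nonnegative scalar curvature, static metrics, and quasi-local mass}, Pacific J. Math. \textbf{261} (2013), 417--444.
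\bibitem{LMS} T. Lamm, J. Metzger and F. Schulze, \emph{Foliations of asymptotically flat manifolds by surfaces of Willmore type}, Math. Ann. \textbf{350} (2011), 1--78.
\bibitem{Lo} J. Lott, \emph{A spinorial quasilocal mass}, arXiv:2212.09619.
\bibitem{MW} T. M\"adler and J. Winicour, \emph{Bondi--Sachs formalism}, Scholarpedia \textbf{11} (2016), 33528.
\bibitem{MRS} A. M. McSharry, H. S. Reall and J. E. Santos, \emph{The BTZ black hole, the Third Law and gravitational collapse}, arXiv:2609.25218.
\bibitem{Mi} P. Miao, \emph{Mass, capacitary functions, and the mass-to-capacity ratio}, arXiv:2207.03467.
\bibitem{MY} P. Mondal and S.-T. Yau, \emph{Quasi-local masses in general relativity and their positivity: spinor approach}, arXiv:2401.13909.
\bibitem{P1} A. Pe\~nuela Diaz, \emph{Local foliations by critical surfaces of the Hawking energy and small sphere limit}, arXiv:2209.04904.
\bibitem{P2} A. Pe\~nuela Diaz, \emph{Rigidity and positivity of Hawking quasi-local energy on area-constrained critical surfaces}, arXiv:2507.16588.
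\bibitem{P3} A. Pe\~nuela Diaz, \emph{Area-constrained Willmore surfaces in Lorentzian manifolds: curvature inequalities and the Hawking quasi-local energy}, arXiv:2609.09416.
\bibitem{QS} \emph{Quasilocal mass and rigidity for spin initial data sets}, preprint, arXiv:2612.15231.
\bibitem{Ra} S. Raulot, \emph{The Dirac operator on untrapped surfaces}, Comm. Math. Phys. \textbf{318} (2013), 411--427.
\bibitem{Sz} L. B. Szabados, \emph{Quasi-local energy-momentum and angular momentum in general relativity}, Living Rev. Relativ. \textbf{12} (2009), 4.
\bibitem{WY} M.-T. Wang and S.-T. Yau, \emph{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. \textbf{288} (2009), 919--942.
\bibitem{Wi} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.
\end{thebibliography}

\end{document}
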